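\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ba}{\backslash}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title[The $p$-spectrum of a lens space by interpolation]{The spectrum on $p$-forms of a lens space by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's formula for the spectrum of the Hodge--Laplace operator on $p$-forms of a lens space. Weyl's character formula shows that the spectral generating functions, for all $p$ at once, come from the coefficients of one polynomial that interpolates the Poisson kernel. We deduce the explicit eigenvalue multiplicities and the characterization of lens spaces that are $p$-isospectral for all $p\leq p_0$.
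\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The eigenvalues of the \emph{Hodge--Laplace operator} $dd^*+d^*d$ on the $p$-forms of a compact Riemannian manifold, counted with multiplicity, form its \emph{$p$-spectrum}. Manifolds that share it are called \emph{$p$-isospectral}. Lens spaces, the quotients of odd-dimensional round spheres by cyclic groups, are a standard place to test how the $p$-spectra for different $p$ are related. Ikeda~\cite{Ikeda88} used generating functions to find lens spaces whose $p$-spectra agree up to a prescribed degree and differ in the next one. Lauret, Miatello and Rossetti~\cite{LMR-onenorm} attached a sublattice of $\Z^n$ to each lens space of dimension $2n-1$, and with it found non-isometric lens spaces whose $p$-spectra all agree.

Lauret~\cite{Lauret} then wrote each of Ikeda's generating functions explicitly in terms of this lattice (Theorem~\ref{thm:main} below). His proof has two stages. The first is a weight multiplicity formula of Lauret and Rossi Bertone~\cite{LR}, which is obtained from a tensor product decomposition of Koike and Terada and a count of weights. The second sums these multiplicities into a power series. This leaves boundary terms, and several pages of binomial identities, with two inductions, are needed to show that they add up to a single monomial. For the spectrum on functions there are elementary proofs, by Mohades and Honari~\cite{MH} and by Lauret, Miatello and Rossetti~\cite[\S3]{LMR-recent}. We know of no other proof in the literature that covers every $p$.

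The purpose of this note is to replace both stages by one short computation. Weyl's character formula, read as Cramer's rule, says that the relevant characters of $\SO(2n)$ solve an interpolation problem in one variable (Lemma~\ref{lem:cramer}). Their generating functions therefore come from the polynomial that interpolates the Poisson kernel. That polynomial can be written down at sight, and comparing coefficients gives the formula (Proposition~\ref{prop:key}). No tensor products, weight counts, inductions or boundary sums occur. Lauret's five-fold binomial sums turn out to be the coefficients of a product of powers of two quadratic polynomials, and the multiplicity formula of \cite{LR} for $\SO(2n)$ becomes a consequence. Apart from Weyl's formula, we quote only the classical Theorem~\ref{thm:IT}, which translates dimensions of spaces of invariants into eigenvalue multiplicities.

The closest earlier argument is that of \cite[\S3]{LMR-recent}, from which we take the idea of using the Poisson kernel to produce the one-norm. Treating all degrees with one auxiliary variable is in the spirit of the Hodge series of DeFord and Doyle~\cite{DD}. Lemma~\ref{lem:cramer} is the orthogonal analogue of a classical fact: hook Schur functions are, up to sign, the coefficients of the remainder of a monomial modulo a polynomial (see \cite[Lem.~A.1]{Li} for a recent account). Orthogonal characters are treated as Schur functions built from Chebyshev polynomials in, for instance, \cite{SV}. The relation with Ikeda's formula, which we do not use, is explained in Remark~\ref{rem:Ikeda}.

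Section~\ref{sec:results} fixes the notation and states the results, and Section~\ref{sec:proofs} proves them.

\section{Results}\label{sec:results}

Let $n\geq2$, and let $T\subset G=\SO(2n)$ be the maximal torus of block diagonal matrices made of $n$ plane rotations. If $\gamma\in T$ has rotation angles $\theta_1,\dots,\theta_n$, we call the numbers $x_j=e^{\sqrt{-1}\,\theta_j}$ its \emph{coordinates}. We identify the weight lattice with $\Z^n=\bigoplus_j\Z\varepsilon_j$. For $\mu=(a_1,\dots,a_n)\in\Z^n$, put
\[
\gamma^\mu=x_1^{a_1}\cdots x_n^{a_n},\qquad
\norma{\mu}=|a_1|+\dots+|a_n|,\qquad
Z(\mu)=\#\{j:a_j=0\}.
\]

For $k\geq0$ and $1\leq p<n$, let $\pi_{k,p}$ be the irreducible representation of $G$ with highest weight $k\varepsilon_1+(\varepsilon_1+\dots+\varepsilon_p)$. Let $\pi_{k,n}$ be the sum of the two irreducible representations with highest weights $k\varepsilon_1+(\varepsilon_1+\dots+\varepsilon_{n-1}\pm\varepsilon_n)$. We write $\chi_{k,p}$ for the character of $\pi_{k,p}$, and $V_{\pi_{k,p}}^\Gamma$ for its space of vectors fixed by a subgroup $\Gamma$.

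For a finite subgroup $\Gamma$ of $G$, let $\Delta_{\Gamma,p}$ be the Hodge--Laplace operator on the $\Gamma$-invariant $p$-forms of the unit sphere $S^{2n-1}$. Its spectrum is the $p$-spectrum of the orbifold $\Gamma\ba S^{2n-1}$. By Hodge duality it suffices to consider $0\leq p\leq n-1$. Put $\lambda_{k,p}=(k+p)(k+2n-2-p)$.

\begin{theorem}[{\cite[Thm.~4.2]{IT}, \cite[Prop.~2.1]{Ikeda88}}]\label{thm:IT}
Let $0\leq p\leq n-1$. The positive spectrum of $\Delta_{\Gamma,p}$ consists of the numbers $\lambda_{k,p}$, $k\geq1$, with multiplicity $\dim V_{\pi_{k-1,p+1}}^\Gamma$ and, if $p\geq1$, the numbers $\lambda_{k,p-1}$, $k\geq1$, with multiplicity $\dim V_{\pi_{k-1,p}}^\Gamma$. Zero is an eigenvalue only for $p=0$, and then it is simple.
\end{theorem}

The two sequences are disjoint, since $\lambda_{k,p-1}<\lambda_{k,p}<\lambda_{k+1,p-1}$. Hence knowing the $p$-spectrum amounts to knowing $F_\Gamma^p$ and, if $p\geq1$, $F_\Gamma^{p-1}$, where
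\[
F_\Gamma^p(z)=\sum_{k\geq0}\dim V_{\pi_{k,p+1}}^\Gamma\,z^k
\qquad(0\leq p\leq n-1).
\]

From now on $\Gamma$ is a finite subgroup of $T$. Up to isometry, this covers all lens spaces and all orbifold lens spaces. Its lattice is
\[
\mathcal L_\Gamma=\{\mu\in\Z^n:\gamma^\mu=1\text{ for all }\gamma\in\Gamma\}.
\]
For the lens space $L(q;s_1,\dots,s_n)$, this is the set of solutions of $\sum_j a_js_j\equiv0\pmod q$. Let $N_{\mathcal L}(k,\ell)$ be the number of $\mu\in\mathcal L$ with $\norma{\mu}=k$ and $Z(\mu)=\ell$, let $N_{\mathcal L}(k)=\sum_\ell N_{\mathcal L}(k,\ell)$, and put
\[
\vartheta_{\mathcal L}^{(\ell)}(z)=\sum_{k\geq0}N_{\mathcal L}(k,\ell)z^k,
\qquad
\vartheta_{\mathcal L}(z)=\sum_{\ell=0}^n\vartheta_{\mathcal L}^{(\ell)}(z).
\]

We write $[w^r]f$ for the coefficient of $w^r$ in the expansion of $f$ at $w=0$, and we take $\binom ba=0$ when $a<0$ or $b<a$. Set
\[
u=1+2zw+w^2,\qquad v=(1+zw)(1+z^{-1}w),
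\]
and, for $1\leq p\leq n$ and $0\leq\ell\leq n$,
\begin{equation}\label{eq:A}
A_p^{(\ell)}(z)=\frac1z\,[w^{p-1}]\;u^\ell\,v^{n-1-\ell}.
\end{equation}
The main result is \cite[Thm.~2.2]{Lauret}. The closed form \eqref{eq:A} does not appear there, and \eqref{eq:Aexplicit} below is the expression \cite[(3.2)]{Lauret}.

\begin{theorem}\label{thm:main}
For every finite subgroup $\Gamma$ of $T$ and every $1\leq p\leq n$,
\begin{equation}\label{eq:main}
F_\Gamma^{p-1}(z)=\frac{1}{(1-z^2)^{n-1}}\sum_{\ell=0}^n\vartheta_{\mathcal L_\Gamma}^{(\ell)}(z)\,A_p^{(\ell)}(z)+\frac{(-1)^p}{z^p}.
\end{equation}
Each $A_p^{(\ell)}(z)$ is an integer combination of $z^{-p},z^{-p+2},\dots,z^{p-2}$, namely
\begin{multline}\label{eq:Aexplicit}
A_p^{(\ell)}(z)=\sum_{j=1}^{p}(-1)^{j-1}\sum_{t=0}^{\lfloor\frac{p-j}{2}\rfloor}\binom{n-p+j+2t}{t}
\sum_{\beta=0}^{p-j-2t}2^{p-j-2t-\beta}\binom{n-\ell}{\beta}\\
\times\binom{\ell}{p-j-2t-\beta}\sum_{\alpha=0}^\beta\binom\beta\alpha\sum_{i=0}^{j-1}z^{p-2(j+t+\alpha-i)}.
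\end{multline}
\end{theorem}

The individual multiplicities are given in Theorem~\ref{thm:mult}. The form \eqref{eq:A} also makes the dependence on $\ell$ visible, which gives the following criterion \cite[Cor.~2.3]{Lauret}.

\begin{corollary}\label{cor:isosp}
Let $\Gamma,\Gamma'\subset T$ be finite subgroups and let $0\leq p_0\leq n-1$. The orbifolds $\Gamma\ba S^{2n-1}$ and $\Gamma'\ba S^{2n-1}$ are $p$-isospectral for all $0\leq p\leq p_0$ if and only if
\[
\sum_{\ell=0}^n\ell^h\,\vartheta_{\mathcal L_\Gamma}^{(\ell)}(z)=\sum_{\ell=0}^n\ell^h\,\vartheta_{\mathcal L_{\Gamma'}}^{(\ell)}(z)
\qquad\text{for }0\leq h\leq p_0.
\]
\end{corollary}

For completeness we also prove \cite[Thm.~2.4 and Cor.~2.5]{Lauret}, which turn \eqref{eq:main} into an explicit rational function. Let $q$ be the exponent of $\Gamma$. Let $\Phi_{\mathcal L_\Gamma}^{(\ell)}(z)$ be the polynomial $\sum z^{\norma\mu}$, summed over those $\mu\in\mathcal L_\Gamma$ with $Z(\mu)=\ell$ whose entries all have absolute value less than $q$.

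\begin{theorem}\label{thm:rational}
For $0\leq\ell\leq n$ we have
\[
\vartheta_{\mathcal L_\Gamma}^{(\ell)}(z)=\frac1{(1-z^q)^{n-\ell}}\sum_{s=0}^{n-\ell}2^s\binom{\ell+s}{s}z^{sq}\,\Phi_{\mathcal L_\Gamma}^{(\ell+s)}(z).
\]
Moreover,
\[
\vartheta_{\mathcal L_\Gamma}(z)=\frac1{(1-z^q)^n}\sum_{t=0}^nz^{tq}\sum_{\ell=t}^n\binom\ell t\Phi_{\mathcal L_\Gamma}^{(\ell)}(z).
\]
\end{theorem}

\begin{remark}\label{rem:misprints}
We have corrected two misprints in the arXiv text of \cite{Lauret}.

First, Theorem~2.2 there bounds the degree of $A_p^{(\ell)}$ between $-p$ and $n-\ell-1-2p$. No choice of Laurent polynomials can satisfy this. For $p=n$ the range is empty for every $\ell$, so \eqref{eq:main} would make the power series $F_\Gamma^{n-1}$ equal to $(-z)^{-n}$. The range from $-p$ to $p-2$ proved here is the one given in \cite[Rem.~3.4]{Lauret}.

Second, Theorem~3.3 there has $M_\Gamma(k,p-1)$ and $M_\Gamma(k,p)$ where our Theorem~\ref{thm:mult} has $M_\Gamma(k,p)$ and $M_\Gamma(k,p+1)$. Our indexing is the one used in the proofs of \cite{Lauret}.
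\end{remark}

\section{Spectra on forms via interpolation}\label{sec:proofs}

We first compute the generating function of the characters $\chi_{k,p}$ on $T$. Theorem~\ref{thm:main} follows by averaging it over $\Gamma$, and the remaining statements are proved afterwards.

\begin{notation}
Let $c_0(x)=1$ and $c_m(x)=x^m+x^{-m}$ for $m\geq1$. Each $c_m$ is a monic polynomial of degree $m$ in $c_1$. Thus the span $\mathcal E$ of $c_0,\dots,c_{n-1}$ is the space of polynomials in $c_1$ of degree less than $n$.

We call $\gamma\in T$, with coordinates $x_1,\dots,x_n$, \emph{regular} if the numbers $c_1(x_1),\dots,c_1(x_n)$ are distinct. Regular elements are dense in $T$. For regular $\gamma$, an element of $\mathcal E$ is determined by its values at $x_1,\dots,x_n$. Equivalently, the matrix $C=(c_{n-j}(x_i))_{i,j=1}^n$ is invertible.
\end{notation}

Weyl's character formula for $\SO(2n)$ (see \cite[(24.40)]{FH}) states that the irreducible character with highest weight $(a_1,\dots,a_n)$ takes at a regular $\gamma$ the value
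\begin{equation}\label{eq:Weyl}
\frac{\det\big(x_i^{d_j}+x_i^{-d_j}\big)+\det\big(x_i^{d_j}-x_i^{-d_j}\big)}{\det\big(x_i^{n-j}+x_i^{-(n-j)}\big)},
\qquad d_j=a_j+n-j.
\end{equation}

\begin{lemma}\label{lem:cramer}
If $\gamma$ is regular and $k\geq0$, then
\[
c_{n+k}(x_i)=\sum_{p=1}^n(-1)^{p-1}\chi_{k,p}(\gamma)\,c_{n-p}(x_i)
\qquad(1\leq i\leq n).
\]
\end{lemma}

\begin{proof}
For the highest weights in $\pi_{k,p}$, the sequence $|d_1|,\dots,|d_n|$ is $n+k$ followed by $n-1,\dots,1,0$ with $n-p$ left out. The denominator in \eqref{eq:Weyl} is $2\det C$. If $p<n$, then $d_n=0$, so the second determinant vanishes and the first has a column of $2$'s. If $p=n$, we add the two characters with $d_n=\pm1$, and the second determinants cancel. In both cases
\[
\chi_{k,p}(\gamma)=\det\big(c_{|d_j|}(x_i)\big)/\det C.
\]
Moving the first column of the numerator to the $p$-th place multiplies it by $(-1)^{p-1}$ and gives $C$ with its $p$-th column replaced by $(c_{n+k}(x_i))_i$. The lemma is now Cramer's rule.
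\end{proof}

\begin{proposition}\label{prop:key}
For $\gamma\in T$ and $1\leq p\leq n$, we have the identity of Laurent series in $z$
\begin{equation}\label{eq:key}
\sum_{k\geq0}\chi_{k,p}(\gamma)z^k=\frac1{(1-z^2)^{n-1}}\sum_{\mu\in\Z^n}A_p^{(Z(\mu))}(z)\,z^{\norma\mu}\gamma^\mu+\frac{(-1)^p}{z^p}.
\end{equation}
\end{proposition}

\begin{proof}
On either side, the coefficient of each power of $z$ is a continuous function of $\gamma$. So we may assume that $\gamma$ is regular. Then $\chi_{k,p}(\gamma)$ is bounded in $k$ by Lemma~\ref{lem:cramer}, both sides converge absolutely for $0<z<1$, and it suffices to prove \eqref{eq:key} for a fixed such $z$. Call its left side $X_p$.

The Poisson kernel is the rational function
\[
P(x)=\frac{1-z^2}{(1-zx)(1-zx^{-1})}.
\]
For $|x|=1$ it equals $\sum_{a\in\Z}z^{|a|}x^a=\sum_{m\geq0}z^mc_m(x)$. Let $R$ be the unique element of $\mathcal E$ that agrees with $P$ at $x_1,\dots,x_n$. We write $R$ in two ways.

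First, applying Lemma~\ref{lem:cramer} to the terms with $m\geq n$ in the series for $P(x_i)$ gives
\begin{equation}\label{eq:R1}
R=\sum_{p=1}^n\big(z^{n-p}+(-1)^{p-1}z^nX_p\big)\,c_{n-p}.
\end{equation}
Second,
\begin{equation}\label{eq:R2}
R=P+(-P)^{1-n}\prod_{i=1}^n\big(P(x_i)-P\big).
\end{equation}
Indeed, the right side agrees with $P$ at every $x_i$. It also equals $P\cdot\big(1-\prod_i(1-P(x_i)/P)\big)$, which is a polynomial of degree less than $n$ in $1/P=(1+z^2-zc_1)/(1-z^2)$, so it lies in $\mathcal E$.

Now put $x=-w$. Since $v-u=(1-z^2)w/z$, we have
\[
P(-w)=\frac{(1-z^2)\,w}{z\,v}=1-\frac uv,
\]
and therefore
\[
\prod_{i=1}^n\big(P(x_i)-P(-w)\big)
=\prod_{i=1}^n\Big(\frac uv+\sum_{a\neq0}z^{|a|}x_i^a\Big)
=\sum_{\mu\in\Z^n}\Big(\frac uv\Big)^{Z(\mu)}z^{\norma\mu}\gamma^\mu.
\]
The last expression is a polynomial in $u/v$ whose coefficients do not depend on $w$. Multiplying \eqref{eq:R2} by $(-w)^{n-1}$, we obtain
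\begin{multline*}
(-w)^{n-1}R(-w)=(-w)^{n-1}P(-w)\\
+\frac{z^{n-1}}{(1-z^2)^{n-1}}\sum_{\mu\in\Z^n}u^{Z(\mu)}v^{n-1-Z(\mu)}z^{\norma\mu}\gamma^\mu.
\end{multline*}
Take the coefficient of $w^{p-1}$, where $1\leq p\leq n$. The first term on the right is $O(w^n)$ and contributes nothing. By \eqref{eq:R1} and \eqref{eq:A}, the result is
\[
(-1)^{p-1}z^{n-p}+z^nX_p=\frac{z^n}{(1-z^2)^{n-1}}\sum_{\mu\in\Z^n}A_p^{(Z(\mu))}(z)\,z^{\norma\mu}\gamma^\mu.
\]
Dividing by $z^n$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Average \eqref{eq:key} over $\gamma\in\Gamma$. The mean of $\chi_{k,p}(\gamma)$ is $\dim V_{\pi_{k,p}}^\Gamma$. The mean of $\gamma^\mu$ is $1$ if $\mu\in\mathcal L_\Gamma$ and $0$ otherwise. This proves \eqref{eq:main}.

In each of $u$, $v$ and $1/v$, the coefficient of $w^r$ is an integer combination of $z^{-r},z^{-r+2},\dots,z^r$. This property passes to products, so \eqref{eq:A} gives the stated range of exponents.

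It remains to expand \eqref{eq:A}. We write it as the coefficient of $w^{p-1}$ in the product of
\[
\frac1{zv}=\sum_{j\geq1}(-w)^{j-1}\sum_{i=0}^{j-1}z^{2i-j}
\]
and $u^\ell v^{n-\ell}$. Since $u=(1+w^2)+2zw$ and $v=(1+w^2)+(1+z^{-2})zw$, the binomial theorem gives
\[
u^\ell v^{n-\ell}=\sum_{m=0}^n(zw)^m(1+w^2)^{n-m}\sum_{\beta=0}^m2^{m-\beta}\binom{n-\ell}\beta\binom\ell{m-\beta}(1+z^{-2})^\beta.
\]
To obtain $w^{p-1}$, choose the term $\binom{n-m}tw^{2t}$ of $(1+w^2)^{n-m}$ with $m=p-j-2t$. Expanding $(1+z^{-2})^\beta=\sum_\alpha\binom\beta\alpha z^{-2\alpha}$, the exponent of $z$ becomes $2i-j+m-2\alpha=p-2(j+t+\alpha-i)$. This is \eqref{eq:Aexplicit}.
\end{proof}

\begin{remark}\label{rem:Ikeda}
The factors in \eqref{eq:R2} can also be written as
\[
P(x_i)-P(-w)=P(x_i)\,(1+wx_i)(1+wx_i^{-1})/v.
\]
With this substitution, the same comparison of coefficients gives
\[
X_p=\frac{z^{-1}-z}{\det(1-z\gamma)}\,[w^{p-1}]\,\frac{\det(1+w\gamma)}{v}+\frac{(-1)^p}{z^p}.
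\]
Its mean over $\Gamma$ is Ikeda's formula \cite[(2.13)]{Ikeda88}, up to a normalizing factor $z$. Thus the formulas of Ikeda and Lauret are two expansions of the product in \eqref{eq:R2}.
\end{remark}

We turn to the individual multiplicities. By Theorem~\ref{thm:main}, there are integers $b_p(r,\ell)$ such that
\begin{equation}\label{eq:b}
\frac{A_p^{(\ell)}(z)}{(1-z^2)^{n-1}}=\sum_{r\geq0}b_p(r,\ell)\,z^{2r-p}.
\end{equation}
From \eqref{eq:Aexplicit} and $(1-z^2)^{1-n}=\sum_{s\geq0}\binom{s+n-2}{n-2}z^{2s}$, they are
\begin{multline*}
b_p(r,\ell)=\sum_{j=1}^{p}(-1)^{j-1}\sum_{t=0}^{\lfloor\frac{p-j}{2}\rfloor}\binom{n-p+j+2t}{t}
\sum_{\beta=0}^{p-j-2t}2^{p-j-2t-\beta}\binom{n-\ell}{\beta}\\
\times\binom{\ell}{p-j-2t-\beta}\sum_{\alpha=0}^\beta\binom\beta\alpha\sum_{i=0}^{j-1}\binom{r-i-p+j+\alpha+t+n-2}{n-2}.
\end{multline*}
For $k\geq1$ and $1\leq p\leq n$, define, as in \cite[(3.1)]{Lauret},
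\[
M_\Gamma(k,p)=\sum_{\ell=0}^n\sum_{r=0}^{\lfloor\frac{k-1+p}2\rfloor}N_{\mathcal L_\Gamma}(k-1+p-2r,\ell)\,b_p(r,\ell).
\]
The next statement contains \cite[Thm.~IV.1]{LR} and \cite[Thm.~3.3]{Lauret}.

\begin{theorem}\label{thm:mult}
\textup{(i)} The multiplicity of the weight $\mu\in\Z^n$ in $\pi_{k,p}$ is $b_p(r,Z(\mu))$ if $r=(k+p-\norma\mu)/2$ is a non-negative integer, and is $0$ otherwise.

\textup{(ii)} For $k\geq1$ and $0\leq p\leq n-1$, the multiplicities in the spectrum of $\Delta_{\Gamma,p}$ are
\[
\mult(\lambda_{k,p})=M_\Gamma(k,p+1)
\quad\text{and, if $p\geq1$,}\quad
\mult(\lambda_{k,p-1})=M_\Gamma(k,p).
\]
In particular, for $k\geq0$, the multiplicity of $k(k+2n-2)$ in the $0$-spectrum is $\sum_{r=0}^{\lfloor k/2\rfloor}N_{\mathcal L_\Gamma}(k-2r)\binom{r+n-2}{n-2}$.
\end{theorem}

\begin{proof}
For (i), insert \eqref{eq:b} in \eqref{eq:key} and take the coefficient of $z^k\gamma^\mu$. For (ii), insert \eqref{eq:b} in \eqref{eq:main} and take the coefficient of $z^{k-1}$. This gives $\dim V_{\pi_{k-1,p}}^\Gamma=M_\Gamma(k,p)$ for $1\leq p\leq n$, and Theorem~\ref{thm:IT} applies. The last assertion follows because $A_1^{(\ell)}=1/z$, so that $b_1(r,\ell)=\binom{r+n-2}{n-2}$. For $k=0$ it says that the eigenvalue $0$ is simple.
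\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isosp}]
Put $\delta_\ell=\vartheta_{\mathcal L_\Gamma}^{(\ell)}-\vartheta_{\mathcal L_{\Gamma'}}^{(\ell)}$. By Theorems~\ref{thm:IT} and~\ref{thm:main}, the two orbifolds are $p$-isospectral for all $0\leq p\leq p_0$ exactly when $\sum_\ell\delta_\ell A_{p+1}^{(\ell)}=0$ for all $0\leq p\leq p_0$. Substituting $u=v+(z-z^{-1})w$ in \eqref{eq:A} gives
\[
A_{p+1}^{(\ell)}(z)=\frac1z\sum_{h=0}^p\binom\ell h(z-z^{-1})^h\,[w^{p-h}]\,v^{n-1-h}.
\]
The term with $h=p$ is $z^{-1}(z-z^{-1})^p\binom\ell p$. So $A_{p+1}^{(\ell)}$ is a polynomial in $\ell$ of degree exactly $p$ over the field $\Q(z)$. Hence $A_1^{(\ell)},\dots,A_{p_0+1}^{(\ell)}$ span the same space over $\Q(z)$ as $1,\ell,\dots,\ell^{p_0}$, and the condition is equivalent to $\sum_\ell\ell^h\delta_\ell=0$ for $0\leq h\leq p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
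We use the reduction modulo $q$ that underlies \cite[Thm.~4.2]{LMR-onenorm}. Move each entry of $\mu\in\Z^n$ towards $0$ in steps of $q$ until its absolute value is less than $q$. This does not affect membership in $\mathcal L_\Gamma$, because $q\Z^n\subset\mathcal L_\Gamma$.

Give an entry $a$ the weight $z^{|a|}$ if $a\neq0$, and the weight $y$ if $a=0$. The integers that reduce to a given $b\neq0$ have total weight $z^{|b|}/(1-z^q)$. Those that reduce to $0$ have total weight $y+2z^q/(1-z^q)$. Multiplying over the $n$ entries, we get
\[
\sum_{\ell=0}^n\vartheta_{\mathcal L_\Gamma}^{(\ell)}(z)\,y^\ell
=\frac1{(1-z^q)^n}\sum_{m=0}^n\Phi_{\mathcal L_\Gamma}^{(m)}(z)\,\big((1-z^q)y+2z^q\big)^m.
\]
The coefficient of $y^\ell$ gives the first formula, and setting $y=1$ gives the second.
\end{proof}

\end{document}
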